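\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Zsp}{\mathcal{Z}}
\newcommand{\Ysp}{\mathcal{Y}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\Sym}{\mathrm{Sym}}
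\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\tri}{\mathrm{BlockTri}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ran}{range}

\title[Closed-form normalizing constants]
{Which colored Gaussian graphical models have closed-form
normalizing constants?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Diaconis--Ylvisaker normalizing constant of a Gaussian model whose
precision matrices range over a linear space is a gamma-like integral over a
cone. Chojecki, Graczyk, Ishi and Ko{\l}odziejek evaluated it under a
sufficient condition, namely that the space is Block-Cholesky. We give a
condition that is necessary and sufficient, for arbitrary linear spaces: the
integral is a gamma product in the shape parameter, up to exponential and
rational factors, if and only if the maximum likelihood estimator is
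rational. For $p\times p$ matrices the formula then consists of exactly $p$
gamma functions with rational shifts, the two determinants of the Laplace
approximation, and a polynomial factor. The smallest shift determines the
range of convergence.

We also introduce Block-Schur spaces, for which we compute all the
ingredients and find that the polynomial factor is $1$. They include the
Block-Cholesky spaces, as well as an infinite family of colored graphs that
no linear change of variables makes Block-Cholesky. In contrast, when all
vertices have different colors, every model with a rational estimator is
Block-Cholesky in suitable coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear concentration model is a family of centered Gaussian laws whose
precision matrices lie in a fixed linear space $\Zsp\subset\Sym(p)$.
Prescribing zeros gives Gaussian graphical models. Prescribing zeros and
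equalities gives the colored graphical (RCON) models of \citet{HL08}. This
paper is about the spaces $\Zsp$ for which conjugate Bayesian inference can
be carried out in closed form.

\subsection{Bayesian model selection and gamma-like integrals}
For a positive definite matrix $A$, put
\begin{equation}\label{eq:I}
I(s,A)=\int_{\Zsp\cap\Sym^+(p)}(\det x)^s e^{-\tr(Ax)}\,\dd x,
\end{equation}
where $\dd x$ is the Euclidean measure of the trace inner product on $\Zsp$.
Under the Diaconis--Ylvisaker prior with hyperparameters $(\delta,D)$, a
sample of size $N$ with scatter matrix $U$ has marginal likelihood
\[
(2\pi)^{-Np/2}\,
I\bigl(\tfrac{\delta+N-2}{2},\tfrac{D+U}{2}\bigr)\Big/
I\bigl(\tfrac{\delta-2}{2},\tfrac{D}{2}\bigr).
\]
Comparing models therefore requires \eqref{eq:I} for varying $s$ and for a
matrix $A$ that depends on the data. The most convenient situation is that
of a \textbf{product formula}
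\begin{equation}\label{eq:product}
I(s,A)=\gamma(s)\,f(A)^s\,g(A).
\end{equation}

\subsection{Normalizing constants and rational estimators}
Product formulas are classical for homogeneous cones \citep{Gi64} and for
decomposable graphs, see \citet{Ro02}. \citet{Is16} found a class of cones
containing both, and \citet{GIKM22} treated complete graphs with permutation
symmetry. The most general result known to us is due to
\citet[Theorem~4.14]{CGIK26}. It gives an explicit product formula, with its
range of convergence, for every Block-Cholesky space (BC-space). For general
uncolored graphs there are the expansions of \citet{ULR18} and the Fourier
representation of \citet{WMK24}. \citet{Ro02} conjectured an identity of the
form \eqref{eq:product} for all graphs, which was disproved by
\citet{WMK25}.

A separate line of work asks when the maximum likelihood estimator (MLE) is a
rational function of the data. For uncolored graphs this happens exactly in
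the decomposable case \citep{SU10,ADMV24}. For a general space it means that
$\det|_{\Zsp}$ is a homaloidal polynomial, and the classification of such
polynomials is open \citep{AGKMS23,CMS24}.

The two subjects meet in the work of \citet{EKP02}. They showed that a
rational Legendre transform is necessary for a Fourier transform to be
elementary, a notion that includes rational dependence on the dual variable.
Recently \citet{We26} proved that an irreducible complete hyperbolic
polynomial with a polynomial multiplicative Legendre transform is a Jordan
determinant. We know of no earlier result that derives a formula for
\eqref{eq:I}, as a function of $s$ and $A$, from rationality of the MLE alone.

\subsection{Contribution of the paper}
We improve the integral theorem of \citet{CGIK26} in three ways.

Our main result, Theorem~\ref{thm:main}, replaces the Block-Cholesky
hypothesis by the weakest possible one. If the MLE is rational, then
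$I(s,A)$ has the closed form \eqref{eq:main}, with an exact convergence
criterion. If it is not, then for some $A$ the function $I(\cdot,A)$ satisfies
no first-order recurrence with rational coefficients, and \eqref{eq:product}
is impossible whatever the functions $\gamma,f,g$ may be. In particular,
Roverato's identity fails for every non-decomposable graph.

Second, Theorem~\ref{thm:schur} gives a fully explicit product formula on a
new class, the Block-Schur spaces. This class is strictly larger than the
class of BC-spaces, even up to linear changes of variables and even among
colored graphs (Proposition~\ref{prop:colored}). The formula involves no
Jordan frames.

Third, Theorem~\ref{thm:diag} shows that BC-spaces do account for all closed
forms, up to a change of variables, when $\Zsp$ contains the diagonal
matrices.

Formula \eqref{eq:main} contains a polynomial factor. We prove that it equals
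$1$ in the settings of the second and third results. We have not been able to
decide whether it always does.

Several tools are borrowed. Bounding the order of a recurrence by the
dimension of a twisted cohomology group is standard for Euler integrals
\citep{LS91,AFST22}, and we compute that dimension with a theorem of
\citet{DP03}. The factorization \eqref{eq:rho} is an instance of the structure
theory of compatible rational functions \citep{CFFL11}. Passing to a larger
space by Fourier inversion is the method of \citet{WMK24}. The proof of
Theorem~\ref{thm:diag} adapts maximum cardinality search \citep{TY84} and
collapsibility \citep{AE83} to subspaces of $\R^p$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Block-Schur spaces are the subject of
Section~\ref{sec:schur}, arbitrary spaces of Section~\ref{sec:general}, and the
partial converse to the theorem of \citet{CGIK26} of
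Section~\ref{sec:relations}. Open questions are listed in
Section~\ref{sec:conclusion}. All proofs are in Section~\ref{sec:proofs}.
Appendix~\ref{app:example} works out a seven-vertex model and checks the
result by direct integration.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\ldots,r\}$, and $x\succeq0$ or $x\succ0$ when $x$ is
positive semidefinite or positive definite.

\subsection{Matrix spaces and the MLE}
Throughout, $\Zsp\subset\Sym(p)$ is a linear space of dimension $n$ such that
$\Pc=\Zsp\cap\Sym^+(p)$ is nonempty. Let $\Pi$ be the orthogonal projection
onto $\Zsp$, and let
\[
\varphi(x)=\varphi_{\Zsp}(x)=\Pi(x^{-1})
\]
be the gradient of $\log\det$ on $\Zsp$. The open cone
$\Pc^*=\Pi(\Sym^+(p))$ consists of the $y\in\Zsp$ with $\tr(xy)>0$ for all
nonzero $x\succeq0$ in $\Zsp$, and $\varphi$ is an analytic diffeomorphism of
$\Pc$ onto $\Pc^*$; see \citet{SU10}. The MLE $\hat x(A)$ is the maximizer of
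$\log\det x-\tr(Ax)$ on $\Pc$, that is, the solution in $\Pc$ of
$\varphi(x)=\Pi(A)$. Put
\[
\Delta(A)=\det\hat x(A),\qquad
H(A)=\det\bigl(\Zsp\ni u\mapsto\Pi(\hat x(A)^{-1}u\,\hat x(A)^{-1})\bigr).
\]
The functions $I,\hat x,\Delta,H$ depend on $A$ only through $y=\Pi(A)$, and
we also regard them as functions on $\Pc^*$. We have $\tr(A\hat x(A))=p$.
Differentiating the maximal value $\log\Delta-p$ gives
\begin{equation}\label{eq:grad}
\hat x=-\nabla\log\Delta\quad\text{on }\Pc^*.
\end{equation}
The substitution $x\mapsto sx$ and Laplace's method give
\begin{equation}\label{eq:laplace}
I(s,A)\sim(2\pi)^{n/2}s^{ps+n/2}e^{-ps}\Delta(A)^sH(A)^{-1/2},
\qquad s\to\infty.
\end{equation}
In particular $I(s+1,A)/I(s,A)\sim s^p\Delta(A)$.

\begin{definition}
The space $\Zsp$ is \textbf{rational} if $\hat x$ is a rational function.
\end{definition}

Equivalently, the rational map $\varphi$ of the complexification $\Zsp_\C$ has
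degree one. This degree is known as the ML degree \citep{AGKMS23}. The spaces
$g\Zsp g^\top$, $g\in\mathrm{GL}(p,\R)$, are called \textbf{congruent} to
$\Zsp$. Congruence preserves the ML degree and the existence of a product
formula. For a subspace $V\subset\R^p$ we put
$\Zsp_V=\{x\in\Zsp\colon\ran x\subset V\}$.

\subsection{Block-Cholesky spaces}
Split the coordinates into consecutive blocks,
$\R^p=E_1\oplus\cdots\oplus E_r$, and let $E_{>i}=\bigoplus_{j>i}E_j$. Denote by
$M_i$ the space of elements of $\Zsp$ supported on the block $(i,i)$, and by
$L_i$ the space of those supported on the blocks $(j,i)$ and $(i,j)$ with
$j>i$. Let $\tri(x)$ be the matrix $x$ with the blocks above the diagonal
erased. Following \citet{CGIK26}, $\Zsp$ is a \textbf{BC-space} if
\begin{enumerate}
\item[(Z0)] $I_p\in\Zsp$, and $\Zsp$ is the direct sum of the $M_i$ and the
$L_i$;
\item[(Z1)] $\tri(x)\tri(x)^\top\in\Zsp$ whenever $x\in\Zsp$.
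\end{enumerate}
We view $M_i$ as a subspace of $\Sym(E_i)$, and $W_i=\tri(L_i)$ as a subspace
of $\Hom(E_i,E_{>i})$. The gamma factors in their formula are
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_{\mu,m}(s)
&=(2\pi)^{m/2}\mu^{-\mu s-(m+1)/2}\,\Gamma\Bigl(\mu s+1+\frac m2\Bigr)\\
&=(2\pi)^{(m+1-\mu)/2}\prod_{j\in[\mu]}\Gamma\Bigl(s+\frac{m+2j}{2\mu}\Bigr),
\end{aligned}
\end{equation}
where the second line is Gauss's multiplication formula.

\subsection{Jordan algebras}\label{sec:jordan}
Let $M\subset\Sym(E)$ be a simple Jordan subalgebra containing the identity.
If $d$ is its rank, then $\dim M=d+ad(d-1)/2$, where $a$ is the Peirce
constant (we set $a=0$ if $d=1$). Write $\det_M$ for the Jordan determinant.
We use two facts from \citet[Sections~IV.4 and~VII.1]{FK94}.

First, in a unital representation of $M$ by self-adjoint operators on a
Euclidean space of dimension $w$, primitive idempotents act with rank $w/d$,
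and $X$ acts with determinant $(\det_MX)^{w/d}$. In particular
$\det X=(\det_MX)^\mu$ with $\mu=\dim E/d$.

Second, for $u\ge0$ and $T\in M+\ii M$ with positive definite real part,
\begin{equation}\label{eq:FK}
\int_{M\cap\Sym^+(E)}(\det\nolimits_MX)^ue^{-\tr(TX)}\,\dd X
=c_M(u)\,(\det\nolimits_MT)^{-u-1-a(d-1)/2},
\end{equation}
where, since our trace is $\mu$ times the Jordan trace,
\[
c_M(u)=(2\pi)^{(\dim M-d)/2}\mu^{-du-\dim M/2}
\prod_{\alpha\in[d]}\Gamma\Bigl(u+1+\frac{a(d-\alpha)}2\Bigr).
\]

\section{New class of block matrix spaces}\label{sec:schur}

Condition (Z1) forces $W_i$ to be stable under right multiplication by $M_i$.
This is what keeps the Cholesky factor in a linear space, but the integral
can be computed without it.

\subsection{Block-Schur spaces}
Let $\oW_i$ be the smallest subspace of $\Hom(E_i,E_{>i})$ that contains $W_i$
and is stable under right multiplication by $M_i$.

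\begin{definition}
A space $\Zsp$ satisfying (Z0) is a \textbf{Block-Schur space} if, for every
$i\in[r]$,
\begin{enumerate}
\item[(S1)] $M_i$ is a simple Jordan subalgebra of $\Sym(E_i)$;
\item[(S2)] $BXB^\top\in\Zsp$ for all $B\in W_i$ and $X\in M_i$;
\item[(S3)] for every linear form $\lambda$ on $\oW_i$ that vanishes on $W_i$,
there is a primitive idempotent $c\in M_i$ with $\lambda(Bc)=\lambda(B)$ for
all $B\in\oW_i$.
\end{enumerate}
\end{definition}

Condition (S2) keeps Schur complements in $\Zsp$. Condition (S3) is vacuous
if $\oW_i=W_i$. Since $c$ may depend on $\lambda$, it also holds if
$M_i=\Herm(k,\mathbb F)$ with $\mathbb F=\R,\C$ or $\mathbb H$, and $W_i$ is an
arbitrary real subspace of one copy of the module $\mathbb F^k$. Indeed, each
vector of $\mathbb F^k$ is fixed by the projection onto an $\mathbb F$-line.

\begin{propo}\label{prop:BC}
After an orthogonal change of basis in each block and a subdivision of the
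blocks, every BC-space is a Block-Schur space with $\oW_i=W_i$ for all $i$.
\end{propo}

\subsection{Structure constants and determinant factors}
Let $\Zsp$ be a Block-Schur space, and let $d_i$ and $a_i$ be the rank and the
Peirce constant of $M_i$. The \textbf{structure constants} are
\[
\mu_i=\frac{\dim E_i}{d_i},\qquad \kappa_i=\dim\oW_i-\dim W_i,
\]
\[
m_{i,\alpha}=\frac{\dim\oW_i}{d_i}+a_i(d_i-\alpha)-\kappa_i\delta_{\alpha1},
\qquad\alpha\in[d_i].
\]

For $A\succ0$, let $A_{ii}$, $A_{>i,i}$ and $A_{>i}$ be its blocks on
$E_i\times E_i$, $E_{>i}\times E_i$ and $E_{>i}\times E_{>i}$. Equip
$\Hom(E_i,E_{>i})$ with the inner product
$\langle B,B'\rangle_A=\tr(B^\top A_{>i}B')$, and let $G_i(A)$ be its Gram
determinant in a basis of $W_i$ that is orthonormal for the trace inner
product. On the $\kappa_i$-dimensional affine space
\[
\Aff_i=\bigl\{\eta\in\oW_i\colon
\langle\eta,B\rangle_A=\tr(A_{>i,i}^\top B)\text{ for all }B\in W_i\bigr\}
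\]
consider the polynomial
\[
f_i(\eta)=\det\nolimits_{M_i}\Pi_i\bigl(A_{ii}-\eta^\top A_{>i}\,\eta\bigr),
\]
where $\Pi_i$ is the orthogonal projection of $\Sym(E_i)$ onto $M_i$. Its
degree could be as large as $2d_i$, and the purpose of (S3) is to prevent this.

\begin{lemma}\label{lem:quadratic}
There are $\eta_*\in\Aff_i$, a number $F_i(A)>0$ and a positive definite
quadratic form $S_i$ on the direction space of $\Aff_i$ such that
$f_i(\eta)=F_i(A)-S_i(\eta-\eta_*)$ on $\Aff_i$.
\end{lemma}

Put $D_i(A)=G_i(A)\det(\mu_iS_i)$. The last determinant is taken with respect
to $\langle\cdot,\cdot\rangle_A$, and empty determinants equal $1$. Both $F_i$
and $D_i$ are obtained by linear algebra, and they are rational functions
of~$A$.

\subsection{Integral formula}

\begin{theorem}\label{thm:schur}
Let $\Zsp$ be a Block-Schur space and $A\succ0$. The integral \eqref{eq:I}
converges if and only if $s>-(2+m_{i,\alpha})/(2\mu_i)$ for all $i$ and
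$\alpha$, and then
\[
I(s,A)=\prod_{i\in[r]}\Bigl\{F_i(A)^{-\mu_is-1-m_{i,1}/2}\,D_i(A)^{-1/2}
\prod_{\alpha\in[d_i]}\Gamma_{\mu_i,m_{i,\alpha}}(s)\Bigr\}.
\]
\end{theorem}

By Proposition~\ref{prop:BC}, this covers every space treated by
\citet{CGIK26}. For those spaces $\Aff_i$ is a point and $D_i=G_i$. If moreover
$d_i=1$, then $F_i$ and $D_i$ are the quantities
$\det\phi_{i,1}/\det\psi_{i,1}$ and $\det\psi_{i,1}$ of that paper.

\subsection{Colored graphs beyond the Block-Cholesky class}
Fix $k\ge2$ and $q\ge3$, and take the complete graph on
$([k]\times\mathbb Z_q)\cup\{0\}$. Color the vertices and edges inside
$[k]\times\mathbb Z_q$ by the orbits of the rotation $(a,j)\mapsto(a,j+1)$.
Give the vertex $0$ a new color, and give a new color to each pair of edges
$\{0,(a,j)\}$, $\{0,(a,-j)\}$. Let $\Zsp_{k,q}\subset\Sym(kq+1)$ be the space of
matrices that are constant on the color classes. Conditionally on the variable
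$0$, the model has the covariance of a stationary $k$-variate process on a
circle.

Apply the real Fourier transform in $j$. The symmetric block circulant
matrices become a direct sum of $\ell=\lfloor(q-1)/2\rfloor$ copies of
$\Herm(k,\C)$, each acting on $\C^k=\R^{2k}$, and $q-2\ell$ copies of $\Sym(k)$.
Even sequences have no sine components, so the last row contributes a free
vector of $\R^k$ to each block. For a block $b$, put $\mu_b=2$ in the complex
case and $\mu_b=1$ in the real case.

Write $A$ in the same basis. Let $Y_b\in\Sym(\mu_bk)$ be the orthogonal
projection of its $b$th diagonal block onto the algebra of that block, and let
$Y_b^0$ be the compression of $Y_b$ to $\R^k$. Let $z_b$ be the
$\R^k$-component of the last column of $A$ in the block $b$, and put
$\rho_b=z_b^\top(Y_b^0)^{-1}z_b/(\mu_bA_{00})$.

\begin{propo}\label{prop:colored}
In the Fourier basis, $\Zsp_{k,q}$ is a Block-Schur space. Its integral
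converges exactly for $s>-1$, and
\begin{multline*}
I(s,A)=\frac{\Gamma(s+1)}{A_{00}^{s+1}}
\prod_b\Bigl\{\Gamma_{\mu_b,k}(s)\prod_{j\in[k-1]}\Gamma_{\mu_b,j\mu_b}(s)\\
\times\frac{(\det Y_b)^{-s-1/\mu_b-(k-1)/2}\,(1-\rho_b)^{-\mu_bs-1-k/2}}
{A_{00}^{k/2}(\det Y_b^0)^{1/2}}\Bigr\}.
\end{multline*}
The space $\Zsp_{k,q}$ is not congruent to any BC-space.
\end{propo}

\section{General matrix spaces admitting closed-form integrals}
\label{sec:general}

We now drop all assumptions on the block structure.

\begin{theorem}\label{thm:main}
Let $\Zsp\subset\Sym(p)$ be a linear space of dimension $n$ that contains a
positive definite matrix. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Zsp$ is rational.
\item[(ii)] For each $A\succ0$, the quotient $I(s+1,A)/I(s,A)$ is a rational
function of $s\ge0$.
\item[(iii)] There are positive rational numbers $\beta_1,\ldots,\beta_p$ such
that \eqref{eq:I} converges if and only if $s>-\min_j\beta_j$, and then
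\begin{equation}\label{eq:main}
I(s,A)=(2\pi)^{(n-p)/2}\prod_{j\in[p]}\Gamma(s+\beta_j)\cdot
\Delta(A)^sH(A)^{-1/2}R(s,A).
\end{equation}
Here $R$ is a monic polynomial in $s$ of degree $(n+p)/2-\sum_j\beta_j$, with
no root common to all $A$. Its coefficients are rational functions of $A$ that
are analytic on $\Sym^+(p)$.
\end{enumerate}
Moreover, if \eqref{eq:product} holds for all $A\succ0$ and all $s\ge s_0$,
with arbitrary positive functions $\gamma,f,g$, then \textup{(i)--(iii)} hold
and $R=1$.
\end{theorem}

Condition (ii) assumes nothing about the dependence on $A$. It holds for any
formula that is a product of an exponential in $s$, a rational function of $s$,
and factors $\Gamma(\mu s+b)^{\pm1}$ with integer $\mu$, even if all of these
vary with $A$.

By Theorem~\ref{thm:schur} and \eqref{eq:Gamma}, a Block-Schur space is
rational, it has $R=1$, and its shifts are the numbers
$(m_{i,\alpha}+2j)/(2\mu_i)$, $j\in[\mu_i]$.

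\begin{corol}\label{cor:graphs}
The integral of an uncolored graph has a product formula if and only if the
graph is decomposable.
\end{corol}

\section{Relations to Block-Cholesky spaces}\label{sec:relations}

The models $\Zsp_{k,q}$ have vertex color classes with several elements. The
next theorem shows that this cannot be avoided.

\begin{theorem}\label{thm:diag}
Assume that the vectors $v$ with $vv^\top\in\Zsp$ span $\R^p$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $\Zsp$ is rational.
\item[(ii)] The integral \eqref{eq:I} has a product formula.
\item[(iii)] $\Zsp$ is congruent to a BC-space whose blocks have size one.
\end{enumerate}
\end{theorem}

The hypothesis holds if $\Zsp$ contains the diagonal matrices. It thus holds for
every colored graph with distinct vertex colors, however the edges are colored.

\section{Conclusion}\label{sec:conclusion}

For linear concentration models, the marginal likelihood has a closed form of
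gamma type exactly when the MLE is rational. A search over tractable colored
graphs can therefore go beyond BC-spaces, but not beyond rational spaces.

Three questions remain open. We do not know whether the factor $R$ in
\eqref{eq:main} can be nonconstant. We have no classification of rational
spaces without the hypothesis of Theorem~\ref{thm:diag}, and we do not claim
that they are all congruent to Block-Schur spaces. Finally, outside the
Block-Schur class we have no efficient way to compute the shifts $\beta_j$.

\section{Proofs}\label{sec:proofs}

The following lemma allows us to work with large $s$ only.

\begin{lemma}\label{lem:landau}
The set of $s$ for which \eqref{eq:I} converges does not depend on $A$. Suppose
that, for some $A$ and all large $s$, $I(s,A)$ agrees with a meromorphic
function on $\C$ that has a real pole $s_0$ and no pole with real part greater
than $s_0$. Then this set is $(s_0,\infty)$, and the agreement holds on all
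of it.
\end{lemma}

\begin{proof}
Any two positive definite matrices are comparable up to constant factors, and
$I(s,tA)=t^{-ps-n}I(s,A)$. This gives the first claim. The part of \eqref{eq:I}
over $\{\det x>1\}$ is entire in $s$. The rest is the Laplace transform of a
finite positive measure on $[0,\infty)$. By Landau's theorem
\citep[Chapter~II, Theorem~5b]{Wi41}, such a transform is holomorphic to the
right of its abscissa of convergence and singular at the abscissa. So the
abscissa is $s_0$, and the integral diverges at $s_0$ by monotone convergence.
\end{proof}

\subsection{Proofs for Section~\ref{sec:schur}}

\begin{proof}[Proof of Proposition~\ref{prop:BC}]
Apply (Z1) to $x=X+B+B^\top$ with $X\in M_i$ and $B\in W_i$, and split the
result by (Z0). This gives $X^2\in M_i$, $BX\in W_i$ and $BB^\top\in\Zsp$. Hence
$M_i$ is a Euclidean Jordan algebra and $\oW_i=W_i$. Also
$BX^2B^\top=(BX)(BX)^\top\in\Zsp$, which gives (S2) because squares span $M_i$.

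The algebra $M_i$ is a direct sum of simple ideals, whose units $e_l$ are
mutually orthogonal projections, and $W_i=\bigoplus_lW_ie_l$. Subdivide $E_i$
into the ranges of the $e_l$. Conditions (Z0) and (S2) persist, (S1) now holds,
and each $W_ie_l$ is stable under the corresponding ideal.
\end{proof}

In the next two proofs we consider one block and omit its index. We write
$A_1,A_2,A'$ for $A_{ii},A_{>i,i},A_{>i}$, and
$T(\eta)=\Pi_i(A_1-\eta^\top A'\eta)$. The direction space $K$ of $\Aff$ is the
orthogonal complement of $W$ in $\oW$ for $\langle\cdot,\cdot\rangle_A$. Right
multiplication by $X\in M$ is self-adjoint for this inner product, and
\begin{equation}\label{eq:T}
\tr(T(\eta)X)=\tr(A_1X)-\langle\eta,\eta X\rangle_A.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:quadratic}]
Let $\eta_0$ be the $\langle\cdot,\cdot\rangle_A$-orthogonal projection of
$\xi=(A')^{-1}A_2$ onto $\oW$. Then $\eta_0\in\Aff$. Both $\oW$ and its
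orthogonal complement are stable under $M$. Hence, for nonzero $X\succeq0$
in $M$,
\[
\langle\eta_0,\eta_0X\rangle_A\le\langle\xi,\xi X\rangle_A
=\tr\bigl(A_2^\top(A')^{-1}A_2X\bigr)<\tr(A_1X).
\]
Taking for $X$ the spectral projections of $T(\eta_0)$, we get
$T(\eta_0)\succ0$.

Let $0\ne v\in K$. By (S3), applied to $\langle v,\cdot\rangle_A$, there is a
primitive idempotent $c$ with $vc=v$. Put $c'=I-c$ and write
$T(\eta_0+tv)=T_0+tT_1+t^2T_2$. The maps $U\mapsto cUc$ and $U\mapsto c'Uc'$ are
self-adjoint on $\Sym(E_i)$ and preserve $M$, so they commute with $\Pi_i$.
Therefore $T_2=cT_2c$ and $c'T_1c'=0$, and
\[
(t^{-1}c+c')\,T(\eta_0+tv)\,(t^{-1}c+c')
\]
stays bounded as $t\to\infty$. Since $c$ has rank $\mu$, we get
$\det T(\eta_0+tv)=O(t^{2\mu})$, that is, $f(\eta_0+tv)=O(t^2)$. This holds for
every $v\in K$, so $f$ has degree at most two on $\Aff$.

Finally $\tr T_2=-\langle v,v\rangle_A<0$. So $T(\eta_0+tv)$ leaves the positive
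definite cone both for $t>0$ and for $t<0$, and $f(\eta_0+tv)$ has a root of
each sign. As $f(\eta_0)>0$, its coefficient of $t^2$ is negative. Thus $f$ is
strictly concave, and its maximum is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Let $s$ be large. Write
$x=\left[\begin{smallmatrix}X&B^\top\\B&x'\end{smallmatrix}\right]$ with
$X\in M=M_1$, $B\in W=W_1$ and $x'\in\Zsp'=\Zsp_{E_{>1}}$. The space $\Zsp'$ is
again Block-Schur. With $w=\dim W$ we have
$\dd x=2^{w/2}\,\dd X\,\dd B\,\dd x'$. By (S1) and (S2), the map
$x'\mapsto x'-BX^{-1}B^\top$ is a translation of $\Zsp'$. Hence $I(s,A)$ is the
integral of $\Zsp'$ at $(s,A')$ multiplied by
\[
C=2^{w/2}G^{-1/2}\int_{X\succ0}(\det X)^se^{-\tr(A_1X)}
\int_W e^{-2\langle\eta_0,B\rangle_A-\langle B,BX^{-1}\rangle_A}
\,\dd B\,\dd X.
\]
In this formula and below, $W$, $\oW$ and $K$ carry the Euclidean measures of
$\langle\cdot,\cdot\rangle_A$, which accounts for the factor $G^{-1/2}$. By
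induction on $r$, it suffices to show that $C$ is the factor $i=1$ of the
stated formula.

Put $\bar w=w+\kappa=\dim\oW$. By Fourier inversion along $K$ and the Gaussian
integral on $\oW$, the inner integral equals
\begin{multline*}
\pi^{-\kappa}\int_K\int_{\oW}
e^{-2\langle\eta_0+\ii v,B\rangle_A-\langle B,BX^{-1}\rangle_A}\,\dd B\,\dd v\\
=\pi^{\bar w/2-\kappa}(\det\nolimits_MX)^{\bar w/(2d)}
\int_Ke^{\langle\eta_0+\ii v,(\eta_0+\ii v)X\rangle_A}\,\dd v,
\end{multline*}
where the inner product is extended bilinearly. The real part of
$T(\eta_0+\ii v)$ is $T(\eta_0)+\Pi_1(v^\top A'v)\succ0$, and its determinant is
at least a constant times $1+\langle v,v\rangle_A$. So for large $s$ we may
integrate over $X$ first. Put
\[
u=\mu s+\frac{\bar w}{2d},\qquad \theta=u+1+\frac{a(d-1)}2.
\]
By \eqref{eq:T} and \eqref{eq:FK},
\[
C=2^{w/2}\pi^{\bar w/2-\kappa}G^{-1/2}c_M(u)
\int_Kf(\eta_0+\ii v)^{-\theta}\,\dd v.
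\]

By Lemma~\ref{lem:quadratic}, $f(\eta_0+\ii v)=F+S(v-\ii b)$ with
$b=\eta_0-\eta_*$. Its real part is $f(\eta_0)+S(v)>0$, so the power is the
principal one. Use
$z^{-\theta}=\Gamma(\theta)^{-1}\int_0^\infty t^{\theta-1}e^{-tz}\,\dd t$ and
evaluate the Gaussian integral in $v$. This gives
\[
\int_Kf(\eta_0+\ii v)^{-\theta}\,\dd v
=\pi^{\kappa/2}(\det S)^{-1/2}\,
\frac{\Gamma(\theta-\kappa/2)}{\Gamma(\theta)}\,F^{\kappa/2-\theta}.
\]
Here $\Gamma(\theta)$ cancels the factor $\alpha=1$ of $c_M(u)$, and
$\theta-\kappa/2=\mu s+1+m_{1,1}/2$. Since
$\sum_\alpha m_{1,\alpha}=w+\dim M-d$, the total power of $2\pi$ is
$\sum_\alpha m_{1,\alpha}/2$, and the power of $\mu$ is
\[
-du-\frac{\dim M}2
=-\sum_{\alpha\in[d]}\Bigl(\mu s+\frac{m_{1,\alpha}+1}2\Bigr)-\frac\kappa2.
\]
The last term turns $\det S$ into $\det(\mu S)$. This proves the formula for
large $s$, and Lemma~\ref{lem:landau} completes the proof.
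\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:colored}]
Take the Fourier blocks first and the vertex $0$ last. Conditions (Z0) and (S1)
are clear. For a block $b$, the elements of $W_b$ have only their last row
nonzero. So $BXB^\top$ is supported on the entry $(0,0)$, and (S2) holds. We have
$W_b=\R^k$, while $\oW_b$ is $\R^k$ or $\C^k$. Hence (S3) holds.

With $\mu=\mu_b$, the block has rank $k$, Peirce constant $\mu$ and
$\kappa=(\mu-1)k$. Thus $m_{b,1}=k$, and the other $m_{b,\alpha}$ are the numbers
$j\mu$, $j\in[k-1]$. Moreover $G_b=A_{00}^k$. The points of $\Aff_b$ are the rows
$z^\top/A_{00}$ with $z\in z_b+(\R^k)^\perp\subset\R^{\mu k}$. The projection of
$zz^\top$ onto $M_b$ is $zz^*/\mu$, so
\[
f_b=(\det Y_b)^{1/\mu}\Bigl(1-\frac{z^\top Y_b^{-1}z}{\mu A_{00}}\Bigr).
\]
The minimum of $z^\top Y_b^{-1}z$ is $z_b^\top(Y_b^0)^{-1}z_b$, and the
compression of $Y_b^{-1}$ to $(\R^k)^\perp$ has determinant
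$\det Y_b^0/\det Y_b$. Therefore
\[
F_b=(\det Y_b)^{1/\mu}(1-\rho_b),\qquad
D_b=A_{00}^k(\det Y_b)^{\kappa/\mu-1}\det Y_b^0.
\]
Theorem~\ref{thm:schur} now gives the formula and its range.

For the last assertion, consider the following property of a space $\Zsp$,
which is invariant under congruence: whenever $\Zsp_V\ne0$, there is a
symmetric matrix $c$ such that $x\mapsto xcx$ is a nonzero map of $\Zsp_V$ into
itself. Every BC-space has this property. Indeed, let $e_j$ be the projection
onto $E_j$, and let $i$ be minimal with $\Zsp_Ve_i\ne0$. For $x\in\Zsp_V$ we have
$xe_i=\tri(x_i)$, where $x_i$ is the component of $x$ in $M_i\oplus L_i$. So
$xe_ix=(xe_i)(xe_i)^\top\in\Zsp_V$ by (Z1), and $c=e_i$ will do.

In $\Zsp_{k,q}$, let $V$ be the sum of one complex block and the last
coordinate. Then $\Zsp_V$ consists of the real matrices
\[
(X,b,t)=\begin{bmatrix}X&b\\b^\top&t\end{bmatrix},\qquad
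X\in\Herm(k,\C),\quad b\in\R^k\subset\C^k,\quad t\in\R.
\]
Suppose that $xcx\in\Zsp_V$ for all $x\in\Zsp_V$. We may replace $c$ by its
compression to $V$. Taking $x=I_V$ shows that $c=(X_0,b_0,t_0)\in\Zsp_V$. By
polarization, $xcx'+x'cx\in\Zsp_V$ for all $x,x'\in\Zsp_V$.

Since $k\ge2$, a vector $z\in\C^k$ with $Xz\in\R^k$ for all Hermitian $X$ is
zero. The choice $x=(X,0,0)$, $x'=(0,0,1)$ gives $Xb_0\in\R^k$, so $b_0=0$. The
choice $x=x'=(0,b,0)$ gives $t_0bb^\top\in\Herm(k,\C)$. Elements of this algebra
have even real rank, so $t_0=0$. The choice $x=(X,0,0)$, $x'=(0,b,0)$ gives
$XX_0b\in\R^k$. Hence $X_0$ vanishes on $\R^k$, and so $X_0=0$. Thus $c=0$ and
the property fails.
\end{proof}

\subsection{Proofs for Section~\ref{sec:general}}

Let $h$ be the restriction of $\det$ to $\Zsp$, and use orthonormal coordinates
on $\Zsp$. For $n=1$, Theorem~\ref{thm:main} is Euler's integral together with
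\eqref{eq:Gamma}, so we assume $n\ge2$. We need four published results.

\begin{enumerate}
\item[(a)] Let $F$ be a nonconstant homogeneous polynomial on $\C^{n+1}$. Up to
homotopy, $\{F\ne0\}\subset\mathbb P^n$ is obtained from its section by a
generic hyperplane by attaching $n$-cells. Their number is the degree of the
gradient map of $F$ \citep[Theorem~1]{DP03}.
\item[(b)] Let $h$ be an invertible regular function on a smooth affine complex
variety, and let $s\in\C$. The cohomology of the local system of flat sections
of $\dd+s\,\dd\log h$ is computed by the global algebraic forms with this
differential \citep[Section~II.6]{De70}.
\item[(c)] Let $f\ge0$ and $g_1,\ldots,g_m$ be real polynomials such that
$\{g_1\ge0,\ldots,g_m\ge0\}$ is compact. The integral of $f^s$ over this set
extends meromorphically to $\C$, and its poles are negative rational numbers
\citep{At70}.
\item[(d)] Under a dominant morphism from an irreducible variety to $\C^n$, the
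preimage of a generic line is irreducible \citep[Theorem~3.3.1]{La04}.
\end{enumerate}

\subsubsection{From a rational estimator to the closed form}

\begin{lemma}\label{lem:moments}
Let $\Zsp$ be rational, and let $Q$ be a real homogeneous polynomial on $\Zsp$.
Then there is $s_1$ such that
\[
\frac1{I(s,y)}\int_{\Pc}Q(x)h(x)^se^{-\tr(xy)}\,\dd x
\]
is a rational function of $(s,y)\in(s_1,\infty)\times\Pc^*$.
\end{lemma}

\begin{proof}
Put $U=\{x\in\Zsp_\C\colon h(x)\ne0\}$ and $U_y=\{x\in U\colon\tr(xy)=1\}$. Let
$\mathcal L$ be the local system of flat sections of $\dd+s\,\dd\log h$, where
$ps\notin\mathbb Z$. Its monodromy along the fibers of the $\C^*$-bundle
$U\to U/\C^*$ is $e^{-2\pi\ii ps}\ne1$. Hence all the groups $H^j(U,\mathcal L)$
vanish.

Apply (a) to $F=x_0h(x)$. In the chart $x_0=1$, the set $\{F\ne0\}$ is $U$ and
the gradient map is $\varphi$, which has degree one. So for generic $y$,
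\[
\dim H^{n-1}(U_y,\mathcal L)=\dim H^n(U,U_y;\mathcal L)=1.
\]
Assume $y_n\ne0$, and use $x_1,\ldots,x_{n-1}$ as coordinates on the hyperplane
$\tr(xy)=1$. By (b), there are $(c_0,c_1)\ne(0,0)$, an integer $N$ and
polynomials $\xi_j$ such that, on this hyperplane,
\begin{equation}\label{eq:ibp}
(c_0+c_1Q)h^s=\sum_{j<n}\partial_{x_j}\bigl(\xi_jh^{s-N}\bigr).
\end{equation}

Let $\Bbbk\subset\R$ be the countable field generated by the coefficients of $h$
and $Q$. Choose the point $(s,y)$ above with coordinates algebraically
independent over $\Bbbk$. Fix the resulting $N$ and a bound on the degrees of
the $\xi_j$. After division by $h^{s-N-1}$, equation \eqref{eq:ibp} is a finite
homogeneous linear system over $\Bbbk(s,y)$ for $c_0$, $c_1$ and the coefficients
of the $\xi_j$. It has a complex solution with $(c_0,c_1)\ne(0,0)$, so it has
such a solution over $\Bbbk(s,y)$. Clearing denominators, we obtain
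\eqref{eq:ibp} as an identity in $(s,y)$, with real polynomials $c_0(s,y)$ and
$c_1(s,y)$ that are not both zero.

Now let $y\in\Pc^*$, $y_n\ne0$ and $s>N+1$. The slice
$\Pc_y=\{x\in\Pc\colon\tr(xy)=1\}$ is bounded, and $h$ vanishes on its boundary.
Extended by zero, each $\xi_jh^{s-N}$ is a compactly supported $C^1$ function on
the hyperplane. Therefore
\[
c_0\int_{\Pc_y}h^s+c_1\int_{\Pc_y}Qh^s=0.
\]
The first integral is positive, so $c_1$ is not the zero polynomial. By
homogeneity,
\begin{equation}\label{eq:slice}
\int_{\Pc}Qh^se^{-\tr(xy)}\,\dd x
=\frac{\Gamma(ps+n+\deg Q)}{|y_n|}
\int_{\Pc_y}Qh^s\,\dd x_1\cdots\dd x_{n-1},
\end{equation}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(i)$\Rightarrow$(iii)}]
Apply Lemma~\ref{lem:moments} with $Q=h$ and with $Q=x_j$. For large $s$, the
functions $\rho(s,y)=I(s+1,y)/I(s,y)$ and
$\omega_j(s,y)=\partial_{y_j}\log I(s,y)$ are rational, and they satisfy
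\begin{equation}\label{eq:compat}
\omega_j(s+1,y)-\omega_j(s,y)=\partial_{y_j}\log\rho(s,y).
\end{equation}

\smallskip\noindent\textbf{Step 1: factorization of $\rho$.}
Let $Q\in\C[s,y]$ be irreducible and involve both $s$ and some $y_j$. The
shifts $Q_l=Q(s+l,y)$, $l\in\mathbb Z$, are pairwise coprime. Let $e_l$ be the
exponent of $Q_l$ in $\rho$. Regard $\omega_j$ as a rational function of $y_j$
over the field generated by the other variables, and let $r_l(s)$ be the sum of
its residues at the roots of $Q_l$. By \eqref{eq:compat},
\[
r_{l-1}(s+1)-r_l(s)=e_l\deg_{y_j}Q.
\]
Replace $s$ by $s-l$ and sum over $l$. Only finitely many terms are nonzero and
the left side telescopes, so $\sum_le_l=0$. Hence $\prod_lQ_l^{e_l}$ is a product
of integer powers of the quotients $Q_{l+1}/Q_l$. Doing this for every class of
shifts, we obtain
\begin{equation}\label{eq:rho}
\rho(s,y)=b(s)\,\rho_1(y)\,\frac{R(s+1,y)}{R(s,y)}.
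\end{equation}
Here $b(s)=\prod_j(s+\beta_j)/\prod_j(s+\beta_j')\in\C(s)$ is in lowest terms,
and $R$ is a quotient of monic elements of $\C(y)[s]$ that have no nonconstant
factor in $\C[s]$. By \eqref{eq:laplace}, $\rho_1=\Delta$ and $b$ has degree $p$.

\smallskip\noindent\textbf{Step 2: solving the recurrence.}
Put $\gamma(s)=\prod_j\Gamma(s+\beta_j)/\prod_j\Gamma(s+\beta_j')$, and fix a
generic $y\in\Pc^*$. By \eqref{eq:rho}, the function $I/(\gamma\Delta^sR)$ has
period one for large $s$. By \eqref{eq:laplace} and Stirling's formula, it is
asymptotic to
\[
(2\pi)^{(n-p)/2}H(y)^{-1/2}s^\theta,\qquad
\theta=\frac{n+p}2-\sum_j\beta_j+\sum_j\beta_j'-\deg_sR.
\]
So $\theta=0$ and the function is constant:
\begin{equation}\label{eq:solved}
I(s,y)=(2\pi)^{(n-p)/2}\gamma(s)\Delta(y)^sH(y)^{-1/2}R(s,y).
\end{equation}

\smallskip\noindent\textbf{Step 3: $b$ and $R$ are polynomials.}
We have $I(s+1,y)=h(-\partial_y)I(s,y)$, and the functions $\Delta$ and $H$ are
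rational. Substituting \eqref{eq:solved}, we find
\[
b(s)\Delta(y)R(s+1,y)=\mathcal DR(s,y),
\]
where $\mathcal D$ is a differential operator in $y$ with coefficients in
$\C(y)[s]$. Thus every prime of $\C(y)[s]$ in the denominator of the left side
divides the denominator of $R$. A prime in $\C[s]$ occurs neither in $R(s,y)$
nor in $R(s+1,y)$, so $b$ has no pole. Hence $b=\prod_{j\in[p]}(s+\beta_j)$. If a
prime $Q(s,y)$ divided the denominator of $R$, then so would $Q(s+1,y)$, then
$Q(s+2,y)$, and so on. This is impossible, so $R\in\C(y)[s]$. Its degree is
given by $\theta=0$, and it has no root independent of $y$.

For each large $s$, formula \eqref{eq:solved} shows that $R(s,\cdot)$ extends
analytically to $\Pc^*$. By interpolation, so do the coefficients of $R$. By
continuity, \eqref{eq:main} holds for every $y\in\Pc^*$ and large $s$.

\smallskip\noindent\textbf{Step 4: the shifts.}
The set of poles of $\gamma$ is countable, so we can choose $y\in\Pc^*$ with
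$y_n\ne0$ such that $R(\cdot,y)$ has no zero in it. Then each $-\beta_j$ is a
pole of the continuation of $I(\cdot,y)$. Use \eqref{eq:slice} with $Q=1$, and
apply (c) with $f=h^2$ and the principal minors as the $g_i$. It follows that
the $\beta_j$ are positive and rational. Lemma~\ref{lem:landau} gives the range
of convergence, and \eqref{eq:main} holds on this range for every $y$ by analytic
continuation in $s$.
\end{proof}

\subsubsection{From a closed form to a rational estimator}

\begin{lemma}\label{lem:tube}
If $\Delta$ extends meromorphically to the tube $\Pc^*+\ii\Zsp$, then $\Zsp$ is
rational.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $\hat x$ extends meromorphically as well. A complex symmetric
matrix with positive definite real part has an inverse of the same kind, so
$\varphi$ maps $\Pc+\ii\Zsp$ into $\Pc^*+\ii\Zsp$. By homogeneity, it maps
$\Zsp+\ii\Pc$ into $\mathcal T=\Zsp-\ii\Pc^*$. Put $\psi(y)=\ii\,\hat x(\ii y)$ for
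$y\in\mathcal T$. By the identity theorem, outside proper analytic subsets,
\[
\varphi\circ\psi=\mathrm{id}\ \text{ on }\mathcal T,\qquad
\psi\circ\varphi=\mathrm{id}\ \text{ on }\Zsp+\ii\Pc.
\]

Let $\nu$ be the degree of $\varphi$. There is a dense Zariski open set
$\Omega\subset\Zsp_\C$, stable under conjugation, over which $\varphi$ is a
$\nu$-sheeted covering. On a ball $O\subset\Omega$, the map $\varphi$ has $\nu$
inverse branches. If the convex set $O\cap\mathcal T$ is nonempty, then $\psi$
coincides on it with exactly one of them. Thus $\psi$ is a section of the
covering over $\Omega\cap\mathcal T$, and it extends continuously to the real
points of $\Omega$.

Let $y\in\Omega$ be real, and let $x$ be a real preimage of $y$. Approaching $x$
from $\Zsp+\ii\Pc$, we find $x=\psi(y)$. So $y$ has at most one real preimage.
Points of $\Omega\cap\Pc^*$ have one, and nonreal preimages come in conjugate
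pairs, so $\nu$ is odd. It follows that every real $y\in\Omega$ has a real
preimage. Hence $\psi(y)$ is real for all real $y\in\Omega$.

Consider a line $\{y+te\colon t\in\C\}$ with $y\in\Omega$ real and $e\in\Pc^*$.
Over its intersection with $\Omega$, define a section of the covering by
$\psi(y+te)$ for $\operatorname{Im}t\le0$ and by $\overline{\psi(y+\bar te)}$ for
$\operatorname{Im}t\ge0$. The two definitions agree for real $t$, so the section
is continuous. Such lines are Zariski dense among all complex lines. By (d),
the covering is connected over one of them. A connected covering with a section
has one sheet, so $\nu=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii). Assume (ii). There are an integer $N$ and a subset of
$\Pc^*$ of positive measure on which the system
\[
v(s)I(s+1,y)=u(s)I(s,y),\qquad s\in\N,
\]
has a nonzero solution in polynomials $u,v$ of degree at most $N$. This is a
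linear system in $2N+2$ unknowns, and its coefficients are holomorphic in
$y\in\Pc^*+\ii\Zsp$. Its minors of order $2N+2$ vanish on a subset of $\Pc^*$ of
positive measure, hence identically. So it has a nonzero solution $(u,v)$ whose
coefficients are meromorphic on the tube. Neither $u$ nor $v$ is zero, since
$I>0$ on $\Pc^*$. By \eqref{eq:laplace}, $\Delta$ is the quotient of their leading
coefficients. Lemma~\ref{lem:tube} gives (i).

Finally, assume \eqref{eq:product}. Then $I(s+1,y)/I(s,y)$ is a function of $s$
times $f(y)$, and $f$ is proportional to $\Delta$ by \eqref{eq:laplace}. Fixing
$s$, we see that $\Delta$ is meromorphic on the tube. So (i) holds, and hence
(ii) and (iii) hold. Moreover $R(s+1,y)/R(s,y)$ does not depend on $y$. Thus, for
any $y,y'\in\Pc^*$, the quotient $R(s,y)/R(s,y')$ of monic polynomials is
periodic in $s$, so it equals $1$. Since $R$ has no root common to all $y$, we get
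$R=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
The product formula for decomposable graphs is classical \citep{Ro02}.
Conversely, a product formula forces ML degree one by Theorem~\ref{thm:main}, and
a graph of ML degree one is decomposable \citep{ADMV24}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:relations}}

\subsubsection{Flats of a rational space}
A \textbf{flat} of $\Zsp$ is the range of a positive semidefinite element of
$\Zsp$. Sums of flats are flats. Given a subspace $V\subset\R^p$, we write
$x=(X,B,x')$ for the block matrix
$\left[\begin{smallmatrix}X&B^\top\\B&x'\end{smallmatrix}\right]$ on
$V^\perp\oplus V$, and we call $X$ the corner of $x$. Let
$\Zsp^V\subset\Sym(V^\perp)$ be the space of corners of elements of $\Zsp$, and put
\begin{align*}
N_V&=\{B\colon(0,B,x')\in\Zsp\text{ for some }x'\},\\
\operatorname{gr}_V\Zsp
&=\{(X,B,x')\colon X\in\Zsp^V,\ B\in N_V,\ x'\in\Zsp_V\}.
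\end{align*}
If $V$ is a flat, then $\Zsp^V$, $\Zsp_V\subset\Sym(V)$ and
$\operatorname{gr}_V\Zsp$ all contain positive definite matrices. The following
lemma is an analogue of the monotonicity of the ML degree under induced
subgraphs \citep{ADMV24}.

\begin{lemma}\label{lem:minor}
If $\Zsp$ is rational and $V$ is a flat, then $\operatorname{gr}_V\Zsp$, $\Zsp^V$
and $\Zsp_V$ are rational.
\end{lemma}

\begin{proof}
The degree of $\varphi$ is the largest number of points with nonsingular Jacobian
in a single fiber. The spaces
$\{(X,\varepsilon B,\varepsilon^2x')\colon(X,B,x')\in\Zsp\}$ are congruent to
$\Zsp$, and they converge to $\operatorname{gr}_V\Zsp$ as $\varepsilon\to0$. By the
implicit function theorem, two nonsingular points in one fiber of the limit would
persist for small $\varepsilon$. So $\operatorname{gr}_V\Zsp$ is rational.

Its map $\varphi$ sends $(X,0,x')$ to
$(\varphi_{\Zsp^V}(X),0,\varphi_{\Zsp_V}(x'))$. The Jacobian at such a point is
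block diagonal. Up to a constant, the middle block is the quadratic form
$\tr((x')^{-1}BX^{-1}B^\top)$ on $N_V$. This form is nondegenerate for
$X,x'\succ0$, hence for generic $(X,x')$. Thus a generic point $(y_1,0,y_2)$ has at
least $\deg\varphi_{\Zsp^V}\cdot\deg\varphi_{\Zsp_V}$ nonsingular preimages, and both
degrees equal one.
\end{proof}

Part (ii) of the next lemma rests on the link between analytic central paths and
strict complementarity in semidefinite programming; compare \citet{Ha02}.

\begin{lemma}\label{lem:lift}
Let $\Zsp$ be rational.
\begin{enumerate}
\item[(i)] The range of every nonzero $x\in\Zsp$ contains a nonzero flat.
\item[(ii)] If $V$ is a flat of $\Zsp$ and $F$ is a flat of $\Zsp^V$, then
$V\oplus F$ is a flat of $\Zsp$. Every $X\succeq0$ in $\Zsp^V$ is the corner of
some $x\succeq0$ in $\Zsp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a congruence, $I_p\in\Zsp$. Suppose the claim fails for $x$. Then $x$ is
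indefinite, and the orthogonal projection $e$ onto $\ker x$ satisfies
$\Pi(e)\in\Pc^*$. We have $(I_p+tx)^{-1}\to e$ as $t\to\infty$. So $\varphi$ maps a
nonempty open set of indefinite elements of $\Zsp$ into $\Pc^*$. This is
impossible, because $\hat x\circ\varphi=\mathrm{id}$ as rational maps and
$\hat x(\Pc^*)=\Pc$.

(ii) Let $e$ be the orthogonal projection onto $(V\oplus F)^\perp$. For a generic
$A\succ0$, the functions $x(t)=\hat x(e+tA)$ and $\Sigma(t)=x(t)^{-1}$ are rational
in $t>0$. We have
\[
\tr(ex(t))+t\tr(Ax(t))=p,\qquad \Pi(\Sigma(t))=\Pi(e+tA).
\]
Hence the positive definite matrices $tx(t)$ and $\Sigma(t)$ stay bounded as
$t\downarrow0$. Being rational, they have expansions $x_0+tx_1+\cdots$ and
$\Sigma_0+t\Sigma_1+\cdots$ with $x_0,\Sigma_0\succeq0$. Their product is $tI_p$, so
$x_0\Sigma_1+x_1\Sigma_0=I_p$ and
\[
\rank x_0+\rank\Sigma_0\ge p.
\]
Since $\tr(ex_0)=0$, the range of $x_0$ lies in $V\oplus F$. Next,
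$\tr(\Sigma_0z)=\tr(ez)$ for all $z\in\Zsp$. Taking $z\succeq0$ with range $V$ shows
that $\Sigma_0$ vanishes on $V$. Taking then $z$ with a positive semidefinite corner
of range $F$ shows that $\Sigma_0$ vanishes on $F$. The rank inequality now gives
$\ran x_0=V\oplus F$.

If $X$ spans an extreme ray of the positive semidefinite cone of $\Zsp^V$ and
$F=\ran X$, then the corner of $x_0$ is a positive multiple of $X$. A general
$X\succeq0$ is a sum of such elements.
\end{proof}

\subsubsection{Collapsible subspaces}
Call $V$ \textbf{collapsible} if $x'-BX^{-1}B^\top\in\Zsp_V$ for all
$(X,B,x')\in\Pc$. Equivalently, every $x\in\Pc$ is the sum of an element of
$\Zsp_V$ and a matrix whose range meets $V$ only in $0$. This second form shows
that the notion is invariant under congruence.

A collapsible subspace $V$ is a flat. Adding large elements of $\Zsp_V$, we see that
the defining property extends to all $(X,B,x')\in\Zsp$ with $X\succ0$. It has two
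consequences:
\begin{align}
BX^{-1}B^\top&\in\Zsp_V
&&\text{if }B\in N_V\text{ and }0\prec X\in\Zsp^V,\label{eq:c1}\\
x'-LXL^\top&\in\Zsp_V
&&\text{if }(X,LX,x')\in\Zsp\text{ and }X\succeq0.\label{eq:c2}
\end{align}
For \eqref{eq:c1}, add $t\,(0,B,\cdot)$ to an element with corner $X$, and take the
coefficient of $t^2$ in the Schur complement. For \eqref{eq:c2}, a congruence fixing
$V$ pointwise reduces us to $L=0$. Add $\varepsilon(X_*,B_*,x_*')$ with
$(X_*,B_*,x'_*)\in\Pc$. Since $(X+\varepsilon X_*)^{-1}=O(1/\varepsilon)$, the Schur
complement is $x'+O(\varepsilon)$.

For a flat $F$ of $\Zsp^V$, let $N(F)$ be the space of $B\in N_V$ with
$\ran B^\top\subset F$, and put $\nu(F)=\dim N(F)$. For coordinate subspaces of a
graphical model, $\nu(F)$ counts the edges between $F$ and $V$.

\begin{lemma}\label{lem:exchange}
Let $\Zsp$ be rational and $V$ collapsible. Let $F\subset F'\subset F''$ be flats of
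$\Zsp^V$ of consecutive dimensions. Then there is a flat $G$ of $\Zsp^V$ with
$F\subset G\subset F''$, $\dim G=\dim F+1$ and
\[
\nu(G)-\nu(F)\ge\nu(F'')-\nu(F').
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: reduction to a plane.}
Both $V\oplus F''$ and $F$ are flats of $\operatorname{gr}_V\Zsp$. By
Lemma~\ref{lem:minor}, the space
$\Ysp=((\operatorname{gr}_V\Zsp)_{V\oplus F''})^F$ is rational. Let $E$ be the
orthogonal complement of $F$ in $F''$, which is a plane. Then
\[
\Ysp=\{(X,B,x')\colon X\in\Ysp_0,\ B\in N_0,\ x'\in\Zsp_V\}
\subset\Sym(E\oplus V),
\]
where $\Ysp_0=((\Zsp^V)_{F''})^F$ and $N_0$ consists of the restrictions to $E$ of
the elements of $N(F'')$.

We claim that $BX^{-1}B^\top\in\Zsp_V$ for $B\in N_0$ and invertible $X\in\Ysp_0$. By
rationality in $X$, we may assume $X\succ0$. Let $X_0\in(\Zsp^V)_{F''}$ have corner
$X$. Choose $X_F\succeq0$ with range $F$ and $X_*\succ0$, both in $\Zsp^V$. Apply
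\eqref{eq:c1} to $X_0+\lambda X_F+\varepsilon X_*$ and to an element of $N(F'')$
extending $B$. Letting $\varepsilon\to0$ and then $\lambda\to\infty$ proves the claim.

Call $0\ne u\in E$ admissible if $uu^\top\in\Ysp_0$, and let $N_0(u)$ be the space of
elements of $N_0$ of the form $vu^\top$. If $u$ is admissible, then $F\oplus\R u$ is a
flat, by Lemma~\ref{lem:lift}(ii) applied to $(\Zsp^V)_{F''}$, and
$\nu(F\oplus\R u)-\nu(F)=\dim N_0(u)$. Also $F'=F\oplus\R u'$ with $u'$ admissible,
and $\nu(F'')-\nu(F)=\dim N_0$. So we must find an admissible $u$ with
\begin{equation}\label{eq:goal}
\dim N_0(u)+\dim N_0(u')\ge\dim N_0.
\end{equation}

\smallskip\noindent\textbf{Step 2: a constraint on $N_0$.}
Let $B\in N_0$ and $X\in\Ysp_0$ with $\det X<0$. We show that
\begin{equation}\label{eq:star}
BX^{-1}uu^\top\in N_0\quad\text{for some admissible }u.
\end{equation}
Put $L=BX^{-1}$. By Step~1, $(X,LX,LXL^\top)\in\Ysp$, and its range is the graph of
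$L$. By Lemma~\ref{lem:lift}(i), $\Ysp$ contains a nonzero positive semidefinite
matrix $(X_1,LX_1,LX_1L^\top)$. Since $\det X_1\ge0>\det X$, some $X_1+tX$ is
singular. It is nonzero because $X$ is indefinite. So it equals $\pm uu^\top$, and
\eqref{eq:star} follows.

\smallskip\noindent\textbf{Step 3: the two possible spaces $\Ysp_0$.}
The space $\Ysp_0$ contains $u'u'^\top$ and a positive definite matrix. If its
dimension is two, it consists of the diagonal matrices in a suitable basis
$e_1=u'$, $e_2$. For $B=[b_1\ b_2]\in N_0$, property \eqref{eq:star} shows that
$[b_1\ 0]$ or $[0\ b_2]$ lies in $N_0$, and then both do. So \eqref{eq:goal} holds
with $u=e_2$.

Otherwise $\Ysp_0=\Sym(E)$ and every $u\ne0$ is admissible. Let $V_0$ be the space of
$v\in V$ such that $vu^\top\in N_0$ for all $u$. Let $N_1$ be the image of $N_0$ in
$\Hom(E,V/V_0)$. It satisfies \eqref{eq:star}, and
\begin{equation}\label{eq:reduced}
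\text{there is no }v\ne0\text{ with }vu^\top\in N_1\text{ for all }u.
\end{equation}

Suppose that some $B\in N_1$ has rank two. Identify its range with $E$ by means of
$B$, and let $N_2\subset\operatorname{End}(E)$ consist of the elements of $N_1$ with
values in this range. Then $I\in N_2$. By \eqref{eq:star}, for each $T\in N_2$ and
each symmetric $Y$ with $\det Y<0$, there is $u\ne0$ with $TYuu^\top\in N_2$.

Take $T=I$. For fixed nonzero $u$ and $v$, the condition $Yu\in\R v$ confines $Y$ to
a proper subspace. So $N_2$ contains infinitely many pairwise non-proportional
matrices of rank one. The determinant is a nonzero quadratic form on $N_2$, hence
$\dim N_2\ge3$. By \eqref{eq:reduced}, it follows that $N_2=\{T\colon\tr(QT)=0\}$
with $Q$ invertible. Now take $Y=\operatorname{diag}(1,-1)$ and $T=Q^{-1}Y\in N_2$.
Then $\tr(QTYuu^\top)=u^\top u\ne0$ for all $u\ne0$, a contradiction.

Thus $N_1$ is a linear space of matrices of rank at most one. Its nonzero elements
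have a common kernel or a common range, and in the second case $\dim N_1\le1$ by
\eqref{eq:reduced}. So there is $u\ne0$ such that every element of $N_1$ has the form
$vu^\top$. Then
\[
\dim N_0=2\dim V_0+\dim N_1,\qquad \dim N_0(u)=\dim V_0+\dim N_1,
\]
and $\dim N_0(u')\ge\dim V_0$. This proves \eqref{eq:goal}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:diag}}
Condition (iii) implies (ii) by Proposition~\ref{prop:BC} and
Theorem~\ref{thm:schur}, and (ii) implies (i) by Theorem~\ref{thm:main}. We prove
that (i) implies (iii) by induction on $p$, the case $p=1$ being trivial.

We first construct a complete flag of collapsible subspaces. Any line $\R v$ with
$vv^\top\in\Zsp$ is collapsible. Let $V$ be collapsible with $0\ne V\ne\R^p$. The
space $\Zsp^V$ is rational and inherits the hypothesis of the theorem, so it
satisfies (iii) by induction. In a BC-space with blocks of size one, each step of
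Cholesky elimination subtracts a rank-one element of the space, by (Z0) and (Z1).
Hence every flat of $\Zsp^V$ is a sum of one-dimensional flats.

Choose a one-dimensional flat $\R u$ of $\Zsp^V$ with $\nu(\R u)$ maximal. We claim
that $V\oplus\R u$ is collapsible. Let $x\in\Pc$ have corner $X$, and put
\[
X_1=X-\lambda uu^\top,\qquad\lambda=(u^\top X^{-1}u)^{-1}.
\]
Then $X_1\succeq0$, and its range $F$ is a hyperplane of $V^\perp$ that does not
contain $u$. Take a complete flag of flats
\[
0=F_0\subset F_1\subset\cdots\subset F_{m-1}=F\subset G_m=V^\perp.
\]
For $j=m-1,\ldots,1$, let $G_j$ be the flat that Lemma~\ref{lem:exchange} gives for
$F_{j-1}\subset F_j\subset G_{j+1}$. Chaining the inequalities, we obtain
\[
\nu(\R u)\ge\nu(G_1)\ge\dim N_V-\nu(F).
\]
Since $N(F)\cap N(\R u)=0$, this shows that $N_V=N(F)\oplus N(\R u)$.

By Lemma~\ref{lem:lift}(ii), $X_1$ and $\lambda uu^\top$ are the corners of positive
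semidefinite elements of $\Zsp$. These lie in $\Zsp_{V\oplus F}$ and
$\Zsp_{V\oplus\R u}$, respectively. Subtracting them from $x$ leaves an element with
zero corner, which lies in $\Zsp_{V\oplus F}+\Zsp_{V\oplus\R u}$ by the decomposition
of $N_V$. Hence $x=x_1+x_2$ with $x_2\in\Zsp_{V\oplus\R u}$ and
$x_1=(X_1,LX_1,x_1')$ for some $L$. By \eqref{eq:c2}, we may move $x_1'-LX_1L^\top$
into $x_2$. The range of $x_1$ is then the graph of $L$ over $F$, which meets
$V\oplus\R u$ only in $0$. This proves the claim, and so a complete flag
$V_1\subset\cdots\subset V_p$ of collapsible subspaces exists.

After a congruence, $I_p\in\Zsp$ and $V_j$ is spanned by the last $j$ coordinate
vectors. Put $V=V_{p-1}$. The Schur complement $I_V$ of $I_p$ lies in $\Zsp$, and
therefore so does $e_1e_1^\top$. If $(t,B,x')\in\Zsp$, then $(t',B,x')\in\Zsp$ for all
$t'$, so $x'-BB^\top/t'\in\Zsp_V$ for all $t'>0$. Thus $x'$ and $BB^\top$ both lie in
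$\Zsp_V$, and
\[
\Zsp=\R e_1e_1^\top\oplus L_1\oplus\Zsp_V.
\]
The smaller $V_j$ are collapsible for $\Zsp_V$, as one sees by adding $e_1e_1^\top$ to
a positive definite element of $\Zsp_V$. Repeating the argument gives (Z0), and also
$BB^\top\in\Zsp$ for all $B\in W_i$. Finally, if the $i$th column of $\tri(x)$ is
$t_ie_i+B_i$ with $B_i\in W_i$, then
\[
\tri(x)\tri(x)^\top=\sum_{i\in[p]}(t_ie_i+B_i)(t_ie_i+B_i)^\top\in\Zsp,
\]
which is (Z1).\qed

\appendix

\section{A worked example: seven vertices}\label{app:example}

The smallest model in Proposition~\ref{prop:colored} is $\Zsp_{2,3}$. It has $p=7$ and
$n=12$, and it consists of the matrices
\[
\left[\begin{array}{ccc|ccc|c}
\alpha&a&a&c&d&e&f\\
a&\alpha&a&e&c&d&g\\
a&a&\alpha&d&e&c&g\\\hline
c&e&d&\beta&b&b&h\\
d&c&e&b&\beta&b&l\\
e&d&c&b&b&\beta&l\\\hline
f&g&g&h&l&l&\gamma
\end{array}\right].
\]
The pairs $(\mu,m)$ are $(1,2)$ and $(1,1)$ for the real block, $(2,2)$ twice for the
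complex block, and $(1,0)$ for the last vertex. They satisfy $\sum\mu=7$ and
$\sum(1+m)=12$. For $A=I_7$ all the determinant factors equal $1$, so for $s>-1$,
\[
I(s,I_7)=(2\pi)^{3/2}\,\Gamma(s+1)\Gamma(s+\tfrac32)\Gamma(s+2)\cdot
\pi^22^{-4s-1}\Gamma(2s+2)^2.
\]

The second factor comes from the complex block, where (Z1) fails. We check it
without Fourier inversion. Write
$X=\left[\begin{smallmatrix}t_1&u+\ii v\\u-\ii v&t_2\end{smallmatrix}\right]$ and
$\delta=t_1t_2-u^2-v^2$. As a real $4\times4$ matrix, $X$ has determinant $\delta^2$
and trace $2(t_1+t_2)$, and $\dd X=8\,\dd t_1\dd t_2\,\dd u\,\dd v$. The border
$z\in\R^2$ contributes
\[
2\int_{\R^2}e^{-z^\top X^{-1}z}\,\dd z=\frac{2\pi\delta}{\sqrt{t_1t_2-u^2}}.
\]
So the factor in question is
\[
16\pi\int_{X\succ0}\delta^{2s+1}(t_1t_2-u^2)^{-1/2}e^{-2(t_1+t_2)}
\,\dd v\,\dd u\,\dd t_1\dd t_2.
\]
The integrations over $v$ and over $u$ each produce the constant
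$\sqrt\pi\,\Gamma(2s+2)/\Gamma(2s+\frac52)$, and they leave $(t_1t_2)^{2s+3/2}$. The
remaining integral is $2^{-4s-5}\Gamma(2s+\frac52)^2$. The product is
$\pi^22^{-4s-1}\Gamma(2s+2)^2$, in agreement with Theorem~\ref{thm:schur}.

\begin{thebibliography}{99}

\bibitem[Agostini et~al.(2022)]{AFST22}
D.~Agostini, C.~Fevola, A.-L.~Sattelberger and S.~Telen.
Vector spaces of generalized Euler integrals. arXiv:2208.08967, 2022.

\bibitem[Am\'endola et~al.(2023)]{AGKMS23}
C.~Am\'endola, L.~Gustafsson, K.~Kohn, O.~Marigliano and A.~Seigal.
Differential equations for Gaussian statistical models with rational maximum
likelihood estimator. arXiv:2304.12054, 2023.

\bibitem[Am\'endola et~al.(2024)]{ADMV24}
C.~Am\'endola, R.~A.~Dinu, M.~Micha{\l}ek and M.~Vodi\v{c}ka.
On the maximum likelihood degree for Gaussian graphical models.
arXiv:2410.07007, 2024.

\bibitem[Asmussen and Edwards(1983)]{AE83}
S.~Asmussen and D.~Edwards.
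Collapsibility and response variables in contingency tables.
\emph{Biometrika}, 70:567--578, 1983.

\bibitem[Atiyah(1970)]{At70}
M.~F.~Atiyah. Resolution of singularities and division of distributions.
\emph{Comm. Pure Appl. Math.}, 23:145--150, 1970.

\bibitem[Chen et~al.(2011)]{CFFL11}
S.~Chen, R.~Feng, G.~Fu and Z.~Li.
On the structure of compatible rational functions.
In \emph{Proceedings of ISSAC 2011}, pages 91--98. ACM, 2011.

\bibitem[Chojecki et~al.(2026)]{CGIK26}
A.~Chojecki, P.~Graczyk, H.~Ishi and B.~Ko{\l}odziejek.
A new class of colored Gaussian graphical models with explicit normalizing
constants. arXiv:2601.16945, 2026.

\bibitem[Cox et~al.(2024)]{CMS24}
S.~Cox, P.~Misra and P.~Semnani.
Homaloidal polynomials and Gaussian models of maximum likelihood degree one.
arXiv:2402.06090, 2024.

\bibitem[Deligne(1970)]{De70}
P.~Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers
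r\'eguliers}. Lecture Notes in Mathematics 163. Springer, 1970.

\bibitem[Dimca and Papadima(2003)]{DP03}
A.~Dimca and S.~Papadima.
Hypersurface complements, Milnor fibers and higher homotopy groups of
arrangements. \emph{Ann. of Math.}, 158:473--507, 2003.

\bibitem[Etingof et~al.(2002)]{EKP02}
P.~Etingof, D.~Kazhdan and A.~Polishchuk.
When is the Fourier transform of an elementary function elementary?
\emph{Selecta Math. (N.S.)}, 8:27--66, 2002.

\bibitem[Faraut and Kor\'anyi(1994)]{FK94}
J.~Faraut and A.~Kor\'anyi. \emph{Analysis on Symmetric Cones}.
Oxford University Press, 1994.

\bibitem[Gindikin(1964)]{Gi64}
S.~G.~Gindikin. Analysis in homogeneous domains.
\emph{Russian Math. Surveys}, 19(4):1--89, 1964.

\bibitem[Graczyk et~al.(2022)]{GIKM22}
P.~Graczyk, H.~Ishi, B.~Ko{\l}odziejek and H.~Massam.
Model selection in the space of Gaussian models invariant by symmetry.
\emph{Ann. Statist.}, 50:1747--1774, 2022.

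\bibitem[Halick\'a(2002)]{Ha02}
M.~Halick\'a. Analyticity of the central path at the boundary point in
semidefinite programming. \emph{European J. Oper. Res.}, 143:311--324, 2002.

\bibitem[H{\o}jsgaard and Lauritzen(2008)]{HL08}
S.~H{\o}jsgaard and S.~L.~Lauritzen.
Graphical Gaussian models with edge and vertex symmetries.
\emph{J. R. Stat. Soc. Ser. B}, 70:1005--1027, 2008.

\bibitem[Ishi(2016)]{Is16}
H.~Ishi. Explicit formula of Koszul--Vinberg characteristic functions for a
wide class of regular convex cones. \emph{Entropy}, 18:383, 2016.

\bibitem[Lazarsfeld(2004)]{La04}
R.~Lazarsfeld. \emph{Positivity in Algebraic Geometry I}. Springer, 2004.

\bibitem[Loeser and Sabbah(1991)]{LS91}
F.~Loeser and C.~Sabbah. \'Equations aux diff\'erences finies et
d\'eterminants d'int\'egrales de fonctions multiformes.
\emph{Comment. Math. Helv.}, 66:458--503, 1991.

\bibitem[Roverato(2002)]{Ro02}
A.~Roverato. Hyper inverse Wishart distribution for non-decomposable graphs
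and its application to Bayesian inference for Gaussian graphical models.
\emph{Scand. J. Statist.}, 29:391--411, 2002.

\bibitem[Sturmfels and Uhler(2010)]{SU10}
B.~Sturmfels and C.~Uhler. Multivariate Gaussians, semidefinite matrix
completion, and convex algebraic geometry.
\emph{Ann. Inst. Statist. Math.}, 62:603--638, 2010.

\bibitem[Tarjan and Yannakakis(1984)]{TY84}
R.~E.~Tarjan and M.~Yannakakis. Simple linear-time algorithms to test
chordality of graphs, test acyclicity of hypergraphs, and selectively reduce
acyclic hypergraphs. \emph{SIAM J. Comput.}, 13:566--579, 1984.

\bibitem[Uhler et~al.(2018)]{ULR18}
C.~Uhler, A.~Lenkoski and D.~Richards. Exact formulas for the normalizing
constants of Wishart distributions for graphical models.
\emph{Ann. Statist.}, 46:90--118, 2018.

\bibitem[Wei(2026)]{We26}
D.~Wei. Riesz kernels of hyperbolic polynomials: positivity, admissible
exponents and Jordan rigidity. arXiv:2609.31592, 2026.

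\bibitem[Widder(1941)]{Wi41}
D.~V.~Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.

\bibitem[Wong et~al.(2024)]{WMK24}
C.~Wong, G.~Moffa and J.~Kuipers. A new way to evaluate G-Wishart normalising
constants via Fourier analysis. arXiv preprint, 2024.

\bibitem[Wong et~al.(2025)]{WMK25}
C.~Wong, G.~Moffa and J.~Kuipers. On a conjecture of Roverato regarding
G-Wishart normalising constants. arXiv preprint, 2025.

\end{thebibliography}

\end{document}
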